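\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}\def\dist{\operatorname{dist}}

\title{\bf Simulation of spatial stochastic reaction networks in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider reaction networks whose molecules diffuse in three dimensions and react when they are close (the Doi model). These systems are stiff, because molecules travel far between reactions, and existing simulation methods pay for this travel. In the Smoluchowski scaling with $N$ molecules, order $N$ reactions cost order $N^3$ operations with Brownian dynamics and order $N^{5/3}$ with protective-domain methods. We show that the exponent $5/3$ cannot be improved by any method that finds the reactions by inspecting the paths. We then give an algorithm that needs only $N^{1+\eta}$ operations, for any $\eta>0$, as long as the density stays of its initial order. It returns every reaction event and all final positions, with a total variation error below any prescribed inverse power of $N$. Its cost has no polynomial dependence on the speed of diffusion or on the dilution. The algorithm keeps the paths hidden and draws each reaction from its intensity given the earlier reactions, which it evaluates by a randomized cluster expansion. We also apply it to the estimation of parameter sensitivities.
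\end{abstract}

\section{Introduction}

Stochastic reaction networks are the standard description of chemical kinetics in cells. Their distributions are rarely known in closed form, so expectations and their sensitivities to parameters are estimated by simulation. For a fixed well-mixed network, Gillespie's algorithm \cite{G77} does a bounded amount of work per event. This is efficient unless most events are of no interest.

Gupta, Rathinam and Khammash \cite{GRK} identify the cost of tracking every event as the main obstacle to sensitivity estimation, and they reduce it with tau-leap approximations \cite{G01}. They leave aside strongly stiff systems, in which fast events greatly outnumber slow ones and tau-leaping has had limited success \cite{RPCG}. Events can now be batched without error in well-mixed systems \cite{Ber,PD}, but these methods need many molecules to share the same state.

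A basic source of stiffness is diffusion. When space is divided into compartments, each hop is a first-order reaction, and the hops dominate as the mesh is refined. For a suitable discretization the limit is the Doi model \cite{Doi,Isa}, in which Brownian molecules react at a given rate while they are close. One would like to simulate it at a cost proportional to the number of \emph{chemical} reactions. The fastest methods for dilute systems, Green's function reaction dynamics and first-passage kinetic Monte Carlo \cite{vZ,Opp,Tak,Sok}, skip many hops at once. Their cost per reaction still grows like the distance between molecules divided by the reaction radius.

Our goal is to remove this factor. We prove that the Doi model can be advanced by a leap almost as long as the typical time between two reactions of a molecule, at polylogarithmic cost per molecule (Theorem \ref{main}). The error is an arbitrary inverse power of the problem size, in total variation, for the joint law of all reaction events and final positions. The result covers different diffusion coefficients, reversible binding, and diffusion-influenced reactions with rebinding. To our knowledge, no earlier algorithm with a many-particle error guarantee has almost linear cost in this regime.

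The algorithm reveals a molecule's position only when it reacts and at the end of the leap. The difficulty is that every missed reaction carries information: the hidden paths are conditioned on not having reacted, so they form a repulsive gas. We compute with this gas locally, using several known ideas. These are thinning \cite{LS}, retrospective sampling of Brownian paths \cite{BR}, the Mayer expansion \cite{Rue} (applied to colliding trajectories in \cite{BGSS}), and the induction behind the Lov\'asz local lemma \cite{EL}. Recursions for ratios of partition functions appear in \cite{Wei,MP}, and samplers that evaluate such ratios by tossing coins in \cite{HWY,AGPP}. Bounded randomized evaluation of an integral over auxiliary paths is also the device of \cite{GRK}. What we add is the reduction of the dynamics to such a gas, together with the estimates that make it tractable near the revealed positions, where the interaction is not weak.

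Section \ref{prelim} describes the model and the existing methods. Section \ref{res} states the main result and gives the algorithm. Section \ref{ex} contains two applications, and Section \ref{conc} discusses limitations. The proofs are in the Appendix.

\section{Preliminaries}\label{prelim}

Fix finitely many species and reactions. A \emph{configuration} $x$ is a finite list of molecules, each with a species and a position in $\R^3$. Between reactions the molecules perform independent Brownian motions. We choose units in which the largest reaction radius is $1$ and the variance $\sigma_j^2$ of molecule $j$, per coordinate and unit time, lies in $[\sigma_*^2,1]$ for a fixed $\sigma_*>0$. There are two kinds of reactions.
\begin{enumerate}
\item A \emph{first-order} reaction $k$ replaces a molecule of a given species by at most two products, at rate $\mu_k$. The total rate for any molecule is at most $\mu$.
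\item A \emph{second-order} reaction $k$ replaces two molecules of given species, at $y$ and $y'$, by at most one product. Its rate $\lambda_k(y-y')$ vanishes for $|y-y'|>1$. The total rate $\lambda_{ij}(y-y')$ for molecules $i,j$ is at most $\lambda$.
\end{enumerate}
Products are placed by a prescribed probability law within distance $1$ of each reactant. We assume $\lambda\le\lambda_0$ for an arbitrary fixed $\lambda_0$. This includes the reaction-limited case $\lambda\ll1$, and also the case where a pair in contact reacts with probability of order one.

The \emph{record} of the process on $[0,T]$ consists of the final configuration and of all reactions, with their times, participants and positions. Given a fixed integer $m_0$, we call $x$ \emph{$\rho$-dilute} if every ball of radius $r\ge1$ contains at most $m_0+\rho r^3$ molecules. Put
\[
\nu=\mu+\lambda\rho .
\]
A well-mixed system of $N$ molecules at density $\rho$ has at most of order $N\nu T$ reactions in time $T$. In physical units the number $\nu T$ does not involve the diffusion coefficients.

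We count as one operation each real arithmetic operation, elementary function, integer part, uniform or Gaussian random number, evaluation of $\lambda_k$, and placement of products.

\subsection{Time-stepping methods}

Brownian dynamics \cite{AB,EC,DYK} moves all molecules in steps short enough to resolve the reaction radius. Its cost is at least of order $NT$. For $\lambda$ of order one, this is $1/\rho$ operations per reaction.

\subsection{Protective-domain methods}

The methods of \cite{Opp,Tak,Sok}, and hybrids such as \cite{SN}, enclose molecules in disjoint domains and sample the exit times. They are usually formulated for reactive hard spheres, but the idea applies to any short-range model. A typical domain has radius $\rho^{-1/3}$ and lasts for a time $\rho^{-2/3}$. The usual scaling count is therefore $N\rho^{2/3}T$ updates, or $\rho^{-1/3}$ per reaction when $\lambda$ is of order one. Event-driven schemes built from two-particle reaction-time laws have also been proposed \cite{ED}. We know of no many-particle error bound for them.

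\subsection{Rationale for hiding the paths}

The factor $\rho^{-1/3}$ is the price of looking at the paths. This remains true if a whole piece of path, as long as the lifetime of a domain, can be seen at unit cost.

\begin{proposition}\label{lower}
Fix $b$ and let $N^{-b}\le\rho\le1$. Let $N$ independent Brownian motions start from independent positions, each with density at most $\rho/N$. Cover $[0,1/\rho]$ by consecutive intervals of length $\lceil\rho^{-2/3}\rceil$. An algorithm is told all positions at the endpoints of these intervals, and may adaptively \emph{inspect} the path of one molecule over one interval. Suppose it makes $q$ inspections on average. Then the expected number of inspected pieces on which the molecule comes within distance $1$ of another is at most $1+(Nq\rho^{1/3})^{1/2}(\log N)^{C}$ for large $N$.
\end{proposition}

Finding order $N$ reactions in this way thus takes $N\rho^{-1/3}$ inspections, up to logarithms. A faster method has to sample the reactions without finding them on the paths.

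\section{Simulation with hidden paths}\label{res}

\subsection{The main result}

\begin{theorem}\label{main}
Fix $A\ge1$ and $\eta\in(0,1)$. There are an algorithm and a constant $C$ with the following property for all sufficiently large $n$. Let $x$ be a $\rho$-dilute configuration of $N\le n$ molecules, and let $0<\tau\le n$ satisfy the leap condition
\begin{equation}\label{leap}
\tau(\mu+\lambda\rho)\le n^{-\eta}.
\end{equation}
Then the algorithm samples the record on $[0,\tau]$ of the process started from $x$, with total variation error at most $n^{-A}$. It uses at most $N(\log n)^C$ operations on average, and this cost bound holds even if $x$ is not $\rho$-dilute.
\end{theorem}

Constants, and the meaning of ``large $n$'', depend only on $A,\eta,m_0,\sigma_*,\lambda_0$ and the numbers of species and reactions.

\begin{corollary}\label{cor}
Let $N,T,\mu,\rho\le n$, and divide $[0,T]$ into $\lceil1+n^{\eta/2}\nu T\rceil$ equal leaps. Suppose that, with probability at least $1-p$, the process is $\rho$-dilute and has at most $N$ molecules at the start of every leap. Then its record on $[0,T]$ can be sampled with total variation error at most $p+n^{-A}$ in
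\[
O\big(n^{\eta}N(1+\nu T)\big)
\]
expected operations.
\end{corollary}

When the number of reactions is of order $N\nu T$, this is the size of the output up to the factor $n^\eta$.

From now on we write
\[
L=\lceil\log n\rceil,\qquad \epsilon=n^{-\eta},\qquad \delta=\epsilon^{1/8},\qquad \Lambda=\lambda\min(1,\tau).
\]
The notation $f\lesssim g$ means $f\le L^Cg$ for a constant $C$. A quantity is \emph{negligible} if it is $O(n^{-B})$ for every $B$.

\subsection{An exact formula for the reaction intensities}

A \emph{step} is either a reaction or, at time $\tau$, the \emph{disclosure} of the position of one surviving molecule. Survivors are disclosed one at a time, youngest first. The \emph{history} $H$ at time $s$ consists of $x$ and the steps made so far, and $H+e$ denotes the history after a further step $e$. The complete history is the record.

The space-time points that $H$ reveals on the paths are called \emph{pins}. Molecule $j$ has a birth pin $b_j=(s_j,y_j)$. It gets a second pin when it reacts or is disclosed. Let $I_j$ be its life interval up to time $s$. Under the reference law $\P_H$ the paths $\gamma_j$ on $I_j$ are independent Brownian motions or bridges through their pins. Given the paths, let each pair $i,j$ carry an independent Poisson process of \emph{rings}, with intensity $\lambda_{ij}(\gamma_i(u)-\gamma_j(u))$ on $I_i\cap I_j$. Define
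\[
Z(H)=\P_H(\text{there is no ring}),\qquad \kappa(H,e)=\frac{Z(H+e)}{Z(H)},
\]
where both histories are taken at the time of $e$.

Let $\varphi_j(s,\cdot)$ be the Gaussian density with mean $y_j$ and covariance $\sigma_j^2(s-s_j)I$. The \emph{free intensity} of a reaction of living molecules is
\[
\mu_k\,\varphi_j(s,y)\qquad\text{or}\qquad\lambda_k(y-y')\,\varphi_i(s,y)\,\varphi_j(s,y'),
\]
multiplied by the placement law of the products.

\begin{proposition}\label{filter}
Given the history $H$, a reaction $e$ has intensity $\kappa(H,e)$ times its free intensity. A disclosure $e$ of molecule $j$ at $y$ has density $\kappa(H,e)\varphi_j(\tau,y)$.
\end{proposition}

\subsection{Regular histories}

The number $Z(H)$ can be exponentially small in a power of $N$, and it couples all molecules. To evaluate $\kappa$ we first collect the strongly interacting molecules into blocks.

We use the metric $\dist((s,y),(s',y'))=\max(|s-s'|^{1/2},|y-y'|)$. A \emph{cell} of size $r\in\{1,2,4,\dots\}$ is the product of a dyadic time interval of length $r^2$ and a dyadic cube of side $r$. There are two regimes.
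\begin{itemize}
\item In the \emph{weak regime} $\Lambda\le\delta$ we put $R=0$, and each molecule is a \emph{block}.
\item In the \emph{strong regime} $\Lambda>\delta$ we put $R=1/\delta$. Two molecules are adjacent if they have pins at distance at most $R$, and the \emph{blocks} are the connected components. Here \eqref{leap} gives $\rho\le\epsilon/\Lambda\le\delta^7$.
\end{itemize}
Given a constant $m$, a history is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] Two pins $(s,y),(s',y')$ of one molecule satisfy $|y-y'|\le L(1+|s-s'|^{1/2})$.
\item[(R2)] There are at most $L^3N$ pins, and at most $L^8(1+\rho r^3)$ in each cell of size $r\le n$.
\item[(R3)] Each block has at most $m$ molecules.
\end{itemize}
By (R2), a ball of radius $1\le r\lesssim n$ contains $\lesssim1+\rho r^3$ pins. We store the pins in balanced search trees of cells, one tree for each size. Adding a step, undoing it, testing regularity after it, and listing a block then take $\lesssim1$ operations.

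\begin{proposition}\label{regular}
There is $m=m(m_0,\eta,A)$ such that the following holds for every constant $Q'$ and large $n$. Let a random sequence of steps start from a $\rho$-dilute $x$. Suppose that, while the history is regular, reaction intensities are at most $Q'$ times the free ones and disclosure densities are at most $Q'\varphi_j$. Then the history becomes irregular with probability at most $n^{-A-1}$.
\end{proposition}

\begin{proposition}\label{coin}
For each $m$ there is a constant $Q$ such that $\kappa(H,e)\le Q^2$ for every regular $H$ and every step $e$. If $H+e$ is also regular, one can toss a coin, in $\lesssim1$ expected operations, whose success probability is within $n^{-A-2}$ of $\kappa(H,e)/(2Q^2)$ and is at least a positive constant.
\end{proposition}

The coin is the core of the method. It expands $\kappa$ over small clusters of blocks joined by rings. Each cluster is sampled by forcing its rings to occur, and the sampled paths are discarded afterwards.

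\subsection{The algorithm}

To \emph{schedule} a molecule $i$ is to put into a priority queue the points of Poisson processes on $[s_i,\tau]$ with $2Q^2$ times the free intensities. These \emph{candidates} are the first-order reactions of $i$ and its second-order reactions with all previously scheduled molecules. We omit some candidates that would violate (R1). Scheduling then takes $\lesssim1$ expected operations, as shown after Lemma \ref{plant}.

\medskip\noindent{\bf Algorithm 1.}
\begin{enumerate}
\item Let $H$ be the initial history, and abort if it is irregular. Schedule the molecules of $x$.
\item Remove the earliest candidate $e$ from the queue. Discard it if one of its reactants is gone. Otherwise place its products, abort if $H+e$ is irregular, and toss the coin of Proposition \ref{coin}. On success, replace $H$ by $H+e$ and schedule the products. Repeat until the queue is empty.
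\item For each survivor $j$, youngest first, propose a disclosure $e$ from $\varphi_j(\tau,\cdot)$. Abort if $H+e$ is irregular, and otherwise toss the coin. Repeat until success, and then replace $H$ by $H+e$.
\item Return $H$.
\end{enumerate}

\section{Examples}\label{ex}

The examples in this section are analytical. We report no numerical experiments.

\subsection{Networks with a common diffusion coefficient}

For the following class, which includes annihilation and reversible binding, we can verify the density hypothesis of Corollary \ref{cor}.

\begin{proposition}\label{example}
Fix $b\ge1$ and let all species have the same $\sigma$. Suppose that each reaction with products places one of them at the position of a reactant, and displaces the other, if any, by an independent vector whose law depends only on the reaction. Let $N$ molecules start from independent positions, each with density at most $\rho_0/N$, and assume
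\[
N^{-b}\le\rho_0\le N^b,\qquad T\le N^b,\qquad\mu\le b\rho_0,\qquad\mu T\le b .
\]
Then for all $\eta\in(0,1)$, $A\ge1$ and large $N$, the record on $[0,T]$ can be sampled with total variation error at most $N^{-A}$ in $O(N^{1+\eta}(1+\lambda\rho_0T))$ expected operations.
\end{proposition}

In the Smoluchowski scaling \cite{HR}, the molecules occupy a region about $N$ reaction radii across. Thus $\rho_0$ and $\mu$ are of order $N^{-2}$, $T$ is of order $N^2$, and $\lambda$ is of order one. The costs compare as follows.
\begin{center}
\begin{tabular}{|l|c|}\hline
Brownian dynamics (scaling count)&$N^3$\\
Protective domains (scaling count)&$N^{5/3}$\\
Finding order $N$ reactions by inspection (Proposition \ref{lower})&at least $N^{5/3-o(1)}$\\
Algorithm 1 (Proposition \ref{example})&at most $O(N^{1+\eta})$\\\hline
\end{tabular}
\end{center}

\subsection{Parameter sensitivities}

Multiply the rate of one reaction by $\theta$. Let $f$ be a function of the final configuration with $|f|\le1$, and put $F(\theta)=\E_\theta f$.

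\begin{proposition}\label{sens}
In the setting of Proposition \ref{example}, the sensitivity $F'(1)$ has an estimator with bias at most $N^{-A}$ and variance $O(N^{1+\eta})$. One sample takes $O(N^{1+\eta}(1+\lambda\rho_0T))$ expected operations and a bounded number of evaluations of $f$.
\end{proposition}

Up to $N^\eta$, this matches the variance bound $O(N)$ of the Girsanov estimator \cite{PA}. For second-order reactions that estimator involves the time that pairs spend in contact, which is not part of the record.

\section{Conclusions and future work}\label{conc}

The stiffness caused by diffusion in the three-dimensional Doi model can be removed almost entirely. Reactions can be sampled at nearly the cost of listing them, although finding them on the paths is polynomially more expensive.

The result has several limitations. The sampler has a small error and is not exact. The constants grow quickly with $A/\eta$, so we make no claim about practical speed. For unequal diffusion coefficients, the cost over many leaps is expressed through the density that the process reaches, which we have not bounded. We have also not treated boundaries, excluded volume, perfectly absorbing contact, two dimensions, or second-order reactions with two products. It would be interesting to replace $n^\eta$ by a power of $\log n$, and to test a low-order version of the expansion numerically.

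\appendix
\section{Proofs of the main results}

For $g\ge0$ let $\langle g\rangle$ be the least $r\in\{1,2,4,\dots\}$ with $r^2\ge g$. We call it the \emph{scale} of $g$. Times in $[0,\tau]$ give at most $L$ scales. By \eqref{leap}, for $r\ge1$,
\begin{equation}\label{basic}
\lambda\min(\tau,2r^2)(r^{-3}+\rho)\le2\Lambda/r+\epsilon .
\end{equation}
The right side is always $\lesssim1$. In both regimes it is $\lesssim\delta$ when $r\ge R/(100L)$.

A path is \emph{tame} if $|\gamma(u)-\gamma(u')|\le2L(1+|u-u'|^{1/2})$ throughout its life. By (R1) and Gaussian tail bounds, if $H$ is regular then all paths are tame except with negligible $\P_H$-probability.

\subsection{The intensity formula}

\begin{proof}[Proof of Proposition \ref{filter}]
Give each molecule its own Brownian motion at birth. Given these motions, the reactions form a marked point process with the rates of Section \ref{prelim}. Its likelihood up to time $s$ is a product of three factors: the rates and placement laws of the reactions that occurred, the survival factor for first-order reactions, and
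\[
\exp\Big(-\sum_{i<j}\int_{I_i\cap I_j}\lambda_{ij}(\gamma_i(u)-\gamma_j(u))\,du\Big).
\]
The first two depend only on $H$. The third is the probability of no ring given the paths. Hence, given $H$, the paths have law $\P_H(\,\cdot\mid\text{no ring})$. By Bayes' formula, the current positions of one or two living molecules have density $\kappa$ times the product of their $\varphi$'s. This proves the claim for disclosures. For reactions it follows because the intensity given $H$ is the conditional expectation of the intensity given the paths \cite[Ch.~II]{Bre}.
\end{proof}

\subsection{Sampling rings}

Fix a regular history. An \emph{anchor} of a molecule is one of its pins or a point of its path that has already been sampled. Given the anchors, the paths are independent and Gaussian. If $u$ is at time distance $g$ from the nearest anchor of $j$, then $\gamma_j(u)$ has covariance at least $(\sigma_*^2g/2)I$.

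Let $\mathcal I$ be a bounded set of molecules with boundedly many anchors. Let $\mathcal J$ be a set of other molecules, anchored only at their pins, with a membership test of cost $\lesssim1$. For $i\in\mathcal I$, $j\in\mathcal J$ and $u\in I_i\cap I_j$, let $a$ and $p$ be the anchors of $i$ and $j$ closest to $u$ in time. Let $r$ be the scale of the larger of the two time gaps, and put $\chi=1\{\dist(a,p)\le9Lr\}$. If both paths are tame and $|\gamma_i(u)-\gamma_j(u)|\le1$, then
\begin{equation}\label{near}
\dist((u,\gamma_i(u)),a)\le4Lr,\qquad\dist((u,\gamma_j(u)),p)\le4Lr,\qquad\chi=1 .
\end{equation}
Define the \emph{contact measure} on points $\xi=(i,j,u,y,y')$ by
\[
\chi\,\lambda_{ij}(y-y')\,\P_H(\gamma_i(u)\in dy,\ \gamma_j(u)\in dy'\mid\text{anchors})\,du .
\]

\begin{lemma}\label{plant}
The contact measure has mass $\lesssim\Lambda/r+\epsilon$ at scale $r$. In $\lesssim1$ operations one can generate a point $\xi$ and a weight $0\le W\lesssim1$ such that $\E[W\psi(\xi)]$ is the integral of $\psi$ against this measure, for every bounded $\psi$.
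\end{lemma}

\begin{proof}
Choose uniformly, in turn:
\begin{itemize}
\item an anchor $a$ of a molecule $i\in\mathcal I$, and a scale $r$;
\item a pin $p$, of some molecule $j$, from the at most $81$ cells of size $\langle(9Lr)^2\rangle$ that meet the ball of radius $9Lr$ about $a$;
\item a time $u\in[0,\tau]$ within $r^2$ of the time of $a$.
\end{itemize}
Put $W=0$ if there is no such pin. Also put $W=0$ unless $j\in\mathcal J$, $u\in I_i\cap I_j$, $\chi=1$, and $(a,p,r)$ is the triple associated with $(i,j,u)$.

Next sample $w=\gamma_i(u)-\gamma_j(u)$. If $r=1$, use its Gaussian law and put $\omega=1$. If $r\ge2$, take $w$ uniform in the unit ball and let $\omega$ be $4\pi/3$ times the Gaussian density at $w$. In this case the larger gap exceeds $r^2/4$, so $\omega\le Cr^{-3}$. Then sample the two positions given $w$.

Let $W$ be $\lambda_{ij}(w)\,\omega$ divided by the probability density of the choice of $(a,r,p,u)$. This gives the required expectation. By (R2) and \eqref{basic},
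\[
W\lesssim(1+\rho r^3)\min(\tau,2r^2)\,\lambda r^{-3}\lesssim\Lambda/r+\epsilon ,
\]
which also bounds the mass at scale $r$.
\end{proof}

The same proof applies if only birth pins are used as anchors and all paths run freely until $\tau$. For $\mathcal I=\{i\}$, the contact measure is then $\chi$ times the free second-order intensity, and a reaction with $\chi=0$ violates (R1). To schedule $i$, let $W_{\max}\lesssim1$ be the bound on $W$. Draw a Poisson number of pairs $(\xi,W)$, with mean $2Q^2W_{\max}$, and keep each with probability $W/W_{\max}$. Assign reaction $k$ to a kept point with probability $\lambda_k/\lambda_{ij}$. First-order candidates are generated directly.

\begin{lemma}\label{search}
For a bounded set of molecules with boundedly many anchors, there is a search of expected cost $\lesssim1$ that finds all their rings whenever their paths are tame.
\end{lemma}

\begin{proof}
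For each pair $i,j$, process the interval $I_i\cap I_j$ recursively, sampling positions as they are needed. On an interval of length $t\le1$, generate Poisson times of rate $\lambda$ and keep each with probability $\lambda_{ij}/\lambda$. On an interval of length $t>1$, look at the left endpoint. If the molecules are more than $9L\sqrt t$ apart, discard the interval, since tame paths have no contact on it. Otherwise bisect it.

Fix $t$ and an integer $h\ge0$. Boundedly many intervals of length $t$ have their left endpoint at time distance between $ht$ and $(h+1)t$ from the original anchors of $i$. For $h\ge1$, each is bisected with probability at most $CL^3h^{-3/2}$. Summing over $h$ and over the $O(L)$ lengths proves the claim.
\end{proof}

Let $S$ be a set of blocks and $v_0\in S$. A \emph{growth sequence} of length $q$ is a list of $q$ rings, of which the $l$-th joins a molecule of $v_0,\dots,v_{l-1}$ to a molecule of a new block $v_l\in S$. Let $M_q$ be the expected number of such sequences.

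\begin{lemma}\label{growth}
For each fixed $q\ge1$ we have $M_q\lesssim\delta^{q/2}$.
\end{lemma}

\begin{proof}
We use the Mecke formula \cite[Thm.~4.4]{LP}. It says that the expected sum of a function over tuples of distinct points of a Poisson process is the integral of its expectation against the product intensity, with the tuple added to the process. Hence
\[
M_q=\sum\int\E\prod_{l=1}^q\lambda_{i_lj_l}\big(\gamma_{i_l}(u_l)-\gamma_{j_l}(u_l)\big)\,du_1\cdots du_q ,
\]
where the sum runs over the admissible pairs of molecules. There are polynomially many terms, and the integrands are bounded. Restricting to tame paths therefore changes $M_q$ negligibly.

At stage $l$, add the two positions at time $u_l$ to the anchors. Let $a_l,p_l,r_l,\chi_l$ be defined as above from the anchors present before that stage. For tame paths in contact, every $\chi_l$ equals $1$. Call stage $l$ \emph{short} if $r_l\le R/(100L)$, and \emph{long} otherwise. We claim that at least half of the stages are long. In the weak regime all of them are.

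In the strong regime, let $l$ be short. By \eqref{near}, the anchor $a_l$ and the two new anchors lie within $R/10$ of the pin $p_l$ of $v_l$. Pins of different blocks are more than $R$ apart. So $a_l$ is not a pin, and it was created at an earlier stage $h$. Stage $h$ is long, since otherwise $\dist(p_h,p_l)\le R/5$. Two short stages $l\ne l'$ cannot have the same $h$, since then $\dist(p_l,p_{l'})\le R/5+1$. This proves the claim.

Now fix which stages are long, drop the tameness condition, and keep the factors $\chi_l$. What remains is an iterated integral of contact measures. By Lemma \ref{plant}, each long stage contributes $\lesssim\delta$ and each short stage contributes $\lesssim1$, whatever the earlier anchors are.
\end{proof}

\subsection{The acceptance coin}

\begin{proof}[Proof of Proposition \ref{coin}]
For a set $S$ of blocks of a regular history, let $O(S)$ be the indicator that its molecules have no ring among themselves. Put $Z(S)=\E O(S)$ and $\alpha(S,v)=Z(S)/Z(S\setminus v)$.

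\medskip\noindent{\bf Step 1: a lower bound on $\alpha$.}
The expected number of rings of one pair is at most $C\lambda_0\int_0^\infty\min(1,g^{-3/2})\,dg$. By (R3) and Jensen's inequality, $Z(\{v\})\ge c_0$ for an explicit constant $c_0\in(0,1]$. Put $Q=2/c_0$. We show by induction on $|S|$ that
\begin{equation}\label{lll}
1/Q\le\alpha(S,v)\le1 .
\end{equation}
The upper bound is clear. By independence, the induction hypothesis and Lemma \ref{growth},
\[
Z(S)\ge c_0Z(S\setminus v)-\sum_{w\in S\setminus v}\P(\text{a ring joins }v,w)\,Z(S\setminus\{v,w\})\ge(c_0-QM_1)Z(S\setminus v).
\]
Since $QM_1\le c_0/2$ for large $n$, this gives \eqref{lll}.

Let $S_1$ consist of the blocks of $H$ that contain no molecule reacting or disclosed in $e$. This excludes at most two blocks. Hence $Z(H+e)\le Z(S_1)\le Q^2Z(H)$, which is the first assertion.

\medskip\noindent{\bf Step 2: a truncated expansion.}
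Let $\Gamma$ be the graph on $S$ in which two distinct blocks are adjacent if a ring joins them. For $\cC\subset S$ put
\[
U(\cC)=\prod_{w\in\cC}O(\{w\})\sum_{\mathcal F}(-1)^{|\mathcal F|},
\]
where $\mathcal F$ runs over the edge sets of the connected spanning subgraphs of $\Gamma[\cC]$. Apply inclusion--exclusion to the edges of $\Gamma$ and group the terms by the component of $v$. This gives
\[
O(S)=\sum_{\cC\ni v}U(\cC)\,O(S\setminus\cC).
\]

Let $K=\lceil16(A+3)/\eta\rceil$, and keep only the terms with $|\cC|\le K$. Nothing changes unless the component of $v$ in $\Gamma$ has more than $K$ blocks. In that case $O(S)=0$, and every $\cC$ that contributes a retained term lies in a connected set $\cC'$ of $K+1$ blocks, with $O(S\setminus\cC)\le O(S\setminus\cC')$. The truncation error is therefore at most
\[
C\sum_{\cC'\ni v,\ |\cC'|=K+1}1\{\Gamma[\cC']\text{ is connected}\}\,O(S\setminus\cC').
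\]
Disjoint sets of blocks are independent, and each connected $\cC'$ carries a growth sequence from $v$. By \eqref{lll}, the expected error is at most $CM_KQ^KZ(S\setminus v)$. Lemma \ref{growth} now yields
\begin{equation}\label{expansion}
\Big|\alpha(S,v)-\sum_{\cC\ni v,\ |\cC|\le K}\E[U(\cC)]\,\frac{Z(S\setminus\cC)}{Z(S\setminus v)}\Big|\lesssim\delta^{K/2}.
\end{equation}
For any ordering $v=v_0,v_1,\dots,v_q$ of $\cC$,
\begin{equation}\label{tele}
\frac{Z(S\setminus\cC)}{Z(S\setminus v)}=\prod_{l=1}^q\frac1{\alpha(S\setminus\{v_0,\dots,v_{l-1}\},v_l)} .
\end{equation}

\medskip\noindent{\bf Step 3: recursive estimators.}
All sets $S$ below omit boundedly many blocks, and we represent them by listing those blocks. We construct estimators $Y_h$ of $\alpha(S,v)$ and $V_h$ of $1/\alpha(S,v)$, for $1\le h\le K$, starting from $V_0=1$. They will satisfy $|Y_h|\lesssim1$, $0\le V_h\le L^2$ and $\E V_h\le2Q$. Let $e_h$ be the largest bias of $V_h$, so that $e_0\le Q$.

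To generate $Y_h$, do the following for each $q=0,\dots,K-1$. Apply Lemma \ref{plant} $q$ times to generate a growth sequence from $v$, with weights $W_1,\dots,W_q$ and set of blocks $\cC$. If a weight vanishes, the term for this $q$ is zero. Otherwise generate the further rings within $\cC$ by Lemma \ref{search}. From these and the $q$ planted rings, compute $U(\cC)$ and the number $M(\cC)\ge1$ of growth sequences from $v$ whose set of blocks is $\cC$. The term for $q$ is
\[
W_1\cdots W_q\,\frac{U(\cC)}{M(\cC)}\prod_{l=1}^qV_{h-1}^{(l)},
\]
where the $V_{h-1}^{(l)}$ are independent estimates of the factors in \eqref{tele}. Let $Y_h$ be the sum of these $K$ terms. Then $|Y_h|\lesssim1$.

By the Mecke formula, the mean of the $q$-th term is the expected sum, over growth sequences of length $q$, of $U(\cC)M(\cC)^{-1}\prod_l\E V_{h-1}^{(l)}$. This holds up to a negligible error from paths that are not tame. Replacing each $\E V_{h-1}^{(l)}$ by its target changes the mean by at most $Ce_{h-1}M_q$, and there is no change for $q=0$. After the replacement, $M(\cC)$ cancels and we obtain the terms of \eqref{expansion} with $|\cC|=q+1$. Hence
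\begin{equation}\label{contract}
|\E Y_h-\alpha|\lesssim\delta^{1/2}e_{h-1}+\delta^{K/2}.
\end{equation}

To generate $V_h$, average $\lesssim1$ independent copies of $Y_h$. By Hoeffding's inequality, we can take enough copies that the average $\bar Y$ is within $1/(4Q)$ of its mean except with negligible probability. Toss a coin with success probability $\bar Y/2$, truncated to $[1/(4Q),1]$. By \eqref{lll} and \eqref{contract}, the truncation acts with negligible probability. So the overall success probability $\pi$ is at least $1/(4Q)$ and differs negligibly from $\E Y_h/2$.

Repeat this experiment independently until the first success, but at most $L^2$ times. Let $V_h$ be half the number of attempts. Then $\E V_h\le2Q$, and $\E V_h$ differs negligibly from $1/(2\pi)$. Thus $e_h$ also satisfies the bound in \eqref{contract}. By induction, both $Y_K$ and $V_K$ have bias $\lesssim\delta^{K/2}\le n^{-A-3}$. Each level calls the previous one $\lesssim1$ times and the depth is constant, so the expected cost is $\lesssim1$.

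\medskip\noindent{\bf Step 4: the coin.}
Let $H+e$ be regular, and let $S_0$ be the set of blocks that $e$ leaves unchanged. Then $Z(S_0)$ is the same for $H$ and $H+e$, and each history has at most $m+3$ other blocks. Removing these one at a time writes $\kappa(H,e)$ as a bounded product of factors $\alpha$ for $H+e$ and $1/\alpha$ for $H$. In particular $c_1\le\kappa\le Q^2$ for a constant $c_1>0$.

Multiply independent copies of $Y_K$ and $V_K$ for these factors, average $\lesssim1$ such products, divide by $2Q^2$ and truncate to $[0,1]$. The truncation again acts with negligible probability. A coin with this success probability has the stated properties.
\end{proof}

\subsection{Histories remain regular}

\begin{proof}[Proof of Proposition \ref{regular}]
Put $R_*=L^2R^2$. For every constant $c$ and large $n$ we have $\rho(cR_*)^3<1$. The initial history is regular: (R2) follows from diluteness, and (R3) from the bound on the initial classes in Step 3.

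Stop the sequence at the first step that makes the history irregular, and include that step. By the \emph{mass} of a family of steps we mean the compensator of their number up to this point. We bound masses surely, by applying (R2) to the last regular history, which contains the birth pins of all possible reactants. The exponential supermartingale inequality gives
\begin{equation}\label{tail}
\P(\text{a family of mass at most $\beta$ has at least $y$ steps})\le(e\beta/y)^y .
\end{equation}

By Gaussian tails, steps that violate (R1) have negligible mass, and we disregard them from now on. A step involving a molecule $j$ whose age has scale $r$ then puts all its pins within $3Lr$ of $b_j$.

\medskip\noindent{\bf Step 1: slow reactions are rare.}
Fix a time $u$ and a spatial ball of radius $\ell$, with $1\le\ell\lesssim n$. Let $\Phi_r$ be the sum, over living molecules whose age has scale $r$, of the $\varphi_j$-probability of lying in the ball at a position allowed by (R1). Only molecules born within distance $\ell+2Lr$ contribute, and $\varphi_j\le Cr^{-3}$ for $r\ge2$. Thus
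\begin{equation}\label{Phi}
\Phi_r\lesssim1+\rho\ell^3\quad(r\le\ell),\qquad\Phi_r\lesssim\ell^3(r^{-3}+\rho)\quad(r>\ell).
\end{equation}
In the same way, for $r\ge2$ the sum of these densities at any point is $\lesssim r^{-3}+\rho$.

The scale of a reaction is the scale of the age of its oldest reactant. Call a reaction \emph{quick} if it is of second order and has scale at most $R^2$. Call it \emph{slow} otherwise. We claim:
\begin{itemize}
\item[(a)] The slow reactions with a given reactant have mass $\lesssim\delta$.
\item[(b)] The slow reactions with a pin in a given space-time ball of radius $\ell$ have mass $\lesssim\delta(1+\rho\ell^3)$, for $\max(1,R^2)\le\ell\lesssim n$.
\end{itemize}
Both bounds hold simultaneously for all molecules and balls.

Claim (a) follows from $\mu\tau\le\epsilon$ and Lemma \ref{plant}, applied with birth pins. In (b), first-order reactions have mass $\lesssim\mu\tau(1+\rho\ell^3)$ by \eqref{Phi}. A second-order reaction of scale at most $\ell$ has a reactant born within $4L\ell$ of the centre. There are $\lesssim1+\rho\ell^3$ such molecules, and (a) applies to each. For larger scales, use the pointwise bound for the older reactant and \eqref{Phi} for the other. The mass is
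\[
\lesssim\lambda\min(\tau,2\ell^2)(\ell^{-3}+\rho)(1+\rho\ell^3),
\]
and \eqref{basic} completes the proof of (b).

\medskip\noindent{\bf Step 2: condition (R2).}
First-order reactions have mass $\lesssim\epsilon N$. Except with negligible probability there are at most $L^2N$ of them. Each second-order reaction lowers the population, so there are at most $CL^2N$ pins in all. All pins then lie within $n^3$ of an initial molecule, and a union bound over cells costs only a polynomial factor.

Call a pin a \emph{source} if it is an initial pin or is made by a slow reaction. A pin made by a quick reaction is within $3LR^2$ of the birth pin of a reactant. Trace back in this way until a source is reached. The reactants met lie in one block of the last regular history, so there are at most $m$ of them. Hence the source is within $R_*/4$ of the pin. A quick reaction has at most one product, so each source is reached from at most $3m$ pins.

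Apply (b) with $\ell=Cr+R_*$, and use \eqref{tail} and diluteness for the initial pins. Except with negligible probability, each cell of size $r\le n$ contains at most $CL^2(1+\rho r^3)$ pins before the disclosures.

Condition on this event and repeat the proof of \eqref{Phi} with this bound in place of (R2). Each of the at most $L$ scales gives mass at most $CL^5(1+\rho r^3)$ to disclosures in a cell of size $r$. By \eqref{tail}, they add at most $L^7(1+\rho r^3)$ pins, except with negligible probability. So (R2) fails with negligible probability.

\medskip\noindent{\bf Step 3: condition (R3).}
Only the strong regime needs a proof. We group the molecules into \emph{classes} that contain the blocks. Before the disclosures, the classes are generated by two relations: taking part in a common reaction, as reactant or product, and having sources at distance at most $4R_*$.

By Step 2, pins of different classes are more than $3R_*$ apart. The reactants of a quick reaction have birth pins within $6LR^2$ of each other, so quick reactions never merge classes. A slow reaction merges at most $c$ classes, for an absolute constant $c$, because the sources of different classes are $4R_*$-separated.

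During the disclosures, we merge classes whenever they get pins at distance at most $R$. Call a survivor \emph{young} if its age has scale at most $R^2$, and \emph{old} otherwise. Young molecules are disclosed first, each within $R_*/4$ of its birth pin, so they cause no mergers. The disclosure of an old molecule merges at most $c$ classes, by the same packing argument. At all times each block lies in one class.

The \emph{weight} of a class is the number of its molecules that were born at a source. A quick reaction consumes two molecules and produces at most one. Hence the number of molecules in a class is at most twice its weight. Initially the weights are at most $m_0+1$, since otherwise $m_0+2$ molecules would lie in a ball of radius $4(m_0+1)R_*$. Put
\[
G=\lceil8(A+3)/\eta\rceil,\qquad m=2(m_0+1)(c+2)^G ,
\]
and stop the sequence also when some weight exceeds $m/2$.

Fix an initial molecule $i$. Until we stop, its class has at most $m$ molecules and $2m$ pins. Call a step \emph{critical for $i$} if it is of one of the following kinds.
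\begin{itemize}
\item A slow reaction with a reactant in the class, or with a pin within $4R_*$ of a source of the class. These have mass $\lesssim\delta$ by (a) and (b).
\item The disclosure of an old molecule within $R$ of a pin of the class. By \eqref{Phi}, these have mass $\lesssim R^3(R^{-6}+\rho)\lesssim\delta$.
\item The disclosure of an old molecule $j$ of the class within $R$ of an existing pin. If its age has scale $r>R^2$, only pins within $3Lr$ of $b_j$ matter. The mass is $\lesssim(1+\rho r^3)R^3r^{-3}\lesssim\delta$.
\end{itemize}
By \eqref{tail}, the probability that some $i$ has $G$ or more critical steps is $\lesssim n\delta^G\le n^{-A-2}$.

Finally, every class contains an initial molecule $i$ such that its weight is at most $(m_0+1)(c+2)^{G_i}$, where $G_i$ counts the critical steps for $i$ so far. This follows by induction, keeping at each merger the molecule chosen for the heaviest class. Outside the event just bounded, no weight exceeds $m/2$, and (R3) holds. Adding the failure probabilities proves the proposition.
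\end{proof}

\subsection{Correctness and cost}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m$ from Proposition \ref{regular} and then $Q$ from Proposition \ref{coin}. Algorithm 1 only stores regular histories, so it schedules $\lesssim N$ molecules. Each produces $\lesssim1$ candidates on average, and each disclosure takes $O(1)$ attempts on average. Thus $\lesssim N$ coins are tossed on average, and the expected cost is $\lesssim N$ for any $x$.

Consider an ideal version of the algorithm that keeps the candidates with $\chi=0$ and accepts each proposal with probability exactly $\kappa/(2Q^2)$. By Proposition \ref{filter}, thinning and rejection sampling, it generates the true history up to its first proposal $e$ for which $H+e$ is irregular. From there it can be continued with the true conditional law.

Look at its accepted steps, followed by this first irregular proposal. The reactions in this sequence have at most $2Q^2$ times the free intensities. Since $\int\kappa\varphi_j=1$, each attempt at a disclosure ends the loop with probability at least $1/(2Q^2)$. So the proposal that ends the loop has density at most $2Q^2\varphi_j$. By Proposition \ref{regular} with $Q'=2Q^2$, an irregular proposal occurs with probability at most $n^{-A-1}$.

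A candidate with $\chi=0$ and living reactants is an irregular proposal. Hence the two algorithms can be coupled to agree until an irregular proposal occurs or two coins differ. The latter has probability $\lesssim Nn^{-A-2}$. The total is at most $n^{-A}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
There are $O(n^3)$ leaps. Apply Theorem \ref{main} to each, with $\eta/2$ and $A+4$, and abort if a leap would start with more than $N$ molecules. By the Markov property, the leaps can be coupled in turn to those of the true process. The errors and the costs add.
\end{proof}

\subsection{The lower bound and the examples}

\begin{proof}[Proof of Proposition \ref{lower}]
Here $n=N^{b+1}$ and $\ell=\rho^{-1/3}$. There are $O(N\ell)$ pieces of path. Fix one, belonging to molecule $i$, and let $\mathcal G$ be generated by everything except its Brownian bridge. Whether the piece is ever inspected is $\mathcal G$-measurable.

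Let $D$ count the pairs $(j,u)$, with $j\ne i$ and $u$ an integer time in the interval, such that $|\gamma_i(u)-\gamma_j(u)|\le9L$. For tame paths, a contact on this piece implies $D\ge1$. By the Cauchy--Schwarz inequality over all pieces, it suffices to prove
\[
\E\big[\E(D\mid\mathcal G)^2\big]\lesssim\ell^{-2}.
\]
The left side equals $\E[DD']$, where $D'$ is computed from a resampled piece $\gamma_i'$.

Integrating over the initial positions, the terms with $j\ne j'$ contribute $\lesssim(\rho\ell^2)^2=\ell^{-2}$. A term $(j,u),(j,u')$ requires both $|\gamma_i(u)-\gamma_j(u)|\le9L$ and
\[
|\gamma_i'(u')-\gamma_i(u)-\gamma_j(u')+\gamma_j(u)|\le18L .
\]
The second event does not involve the initial position of $j$. Its probability is $\lesssim(1+g+g')^{-3/2}$, where $g,g'$ are the distances of $u,u'$ from the ends of the interval. Given everything except that initial position, the first event has probability $\lesssim\rho/N$. Summing over $j,u,u'$ gives $\lesssim\rho\ell=\ell^{-2}$.
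\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Consider a branching Brownian motion in which every particle branches at rate $\mu_k$, with the corresponding displacement, for each first-order reaction $k$ with two products. Its total branching rate is $\beta\le C\mu$. The molecules can be realized as a subset of its particles. Its population at time $T$ is a sum of $N$ independent geometric variables of bounded mean, so it is at most $CN$ except with exponentially small probability.

Fix a time $s\le T$, an integer $j$ and a dyadic size $r\ge1$. Let $Y$ be the number of particles in a dyadic cube of side $r$. We claim that
\[
\sum_{\text{cubes}}\E[Y(Y-1)\cdots(Y-j+1)]\le C_jN(\rho_0r^3)^{j-1}.
\]
By the many-to-few formula \cite{HaR}, ordered $j$-tuples with given ancestors, a given genealogy and $q$ splitting times have expected density at most $(2\beta)^qe^{j\beta T}$ in these times. Condition on the family trees and the displacements, and add the particles one at a time. The first, summed over cubes and ancestors, contributes $N$. A later particle with a new ancestor contributes at most $\rho_0r^3$, summed over ancestors. A particle that split from the earlier ones at time $s-u$ lies in the cube with conditional probability at most $\min(1,Cr^3u^{-3/2})$. It therefore contributes at most $C_j\beta r^2\le C_j'\rho_0r^3$. This proves the claim.

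Put $\rho=N^{\eta/3}\rho_0$. By Markov's inequality, some cube of side $r$ has more than $2j+\rho r^3/216$ particles with probability at most $C_jN^{1-\eta(j-1)/3}$. Only $O(\log N)$ sizes matter. A ball of radius $\ell\ge1$ is covered by $27$ dyadic cubes of side less than $2\ell$. So, for large $j$, the process is $\rho$-dilute with $m_0=54j$ at the start of all leaps, except with probability $N^{-A-1}$. Now apply Corollary \ref{cor} with $n=N^{b+1}$, population bound $CN$, and $\eta/(3b+3)$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sens}]
Let $J$ be the number of firings of the chosen reaction, and let $I$ be its total rate at $\theta=1$ integrated over $[0,T]$. Then $F(\theta)=\E_1[f\,\theta^Je^{-(\theta-1)I}]$. For complex $\theta$ with $|\theta-1|\le N^{-1/2}$,
\[
\E_1|\theta^Je^{-(\theta-1)I}|=\E_{\operatorname{Re}\theta}\big(|\theta|/\operatorname{Re}\theta\big)^J\le\E_{\operatorname{Re}\theta}(1+2/N)^J\le C .
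\]
The last bound holds because $J$ is dominated by the size at time $T$ of a Yule process of rate $2\mu$ started from $N$ individuals. So $F$ is holomorphic and bounded on this disc.

Put $h=N^{-(1+\eta)/2}$, and differentiate at $1$ the polynomial that interpolates $F$ at $1,1+h,\dots,1+qh$. By Cauchy's estimates, the error is $O(h^qN^{(q+1)/2})=O(N^{(1-q\eta)/2})$. This is at most $N^{-A-1}$ for a large fixed $q$.

Replace each value of $F$ by $f$ evaluated on an independent sample from Proposition \ref{example}, with error $N^{-A-2}$, using the value $0$ after an abort. The coefficients are $O(1/h)$. The added bias is therefore $O(N^{-A-1})$, and the variance is $O(N^{1+\eta})$.
\end{proof}

\end{document}
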